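\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{maindefn}{Definition}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\calc}{\mathcal C}
\newcommand{\calk}{\mathcal K}
\newcommand{\lc}{\mathcal L}
\newcommand{\tlc}{\widetilde{\mathcal L}}
\newcommand{\Top}{\mathrm{TOP}}

\begin{document}

\title{Concordance groups of links modulo opaque knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Donald--Owens concordance group $\lc$ of links is known to become $\zz^\infty\oplus(\zz/2)^\infty$ when the whole knot concordance group is divided out. We show that it is enough to divide out a much smaller subgroup, formed by knots with self-concordances that transmit nothing of the Alexander module from one end to the other. These knots are algebraically slice and pass the Casson--Gordon signature test. The result holds for oriented and partly oriented links, in the smooth and locally flat categories.
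\end{abstract}

\maketitle

\section{Introduction}

A link in $S^3$ is \emph{partly oriented} if one component is marked and oriented, and \emph{marked oriented} if in addition the other components are oriented. Such links are added by connected sum along the marked components, and $-L$ denotes the reversed mirror image of $L$. Donald and Owens \cite{DO} introduced the following relation.

\begin{maindefn}\label{def:chi}
Links $L_0$ and $L_1$ are $\chi$-concordant if $-L_0\#L_1$ bounds a smoothly embedded surface in $D^4$ consisting of a disk, which spans the marked component, and some annuli and M\"obius bands. For marked oriented links the surface must be compatibly oriented.
\end{maindefn}

The equivalence classes form an abelian group, written $\lc$ in the partly oriented case and $\tlc$ in the marked oriented case. The main theorem of \cite{DO} is that $\lc\cong\calc\oplus\lc_0$, where $\calc$ is the knot concordance group and $\lc_0$ has a $\zz/2$ summand and a $\zz^\infty\oplus(\zz/2)^\infty$ subgroup. Sato and Yasuhara \cite{SY} recently proved that
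$$\lc/\calc\cong\tlc/\calc\cong\zz^\infty\oplus(\zz/2)^\infty.$$
Their argument follows the way in which annuli pair off unmarked components, so it gives no information about the summand $\calc$. The aim of this paper is to extend the structure theorem into that summand. We will see that a slice disk for a connected sum of knots pairs off pieces of their Alexander modules in much the same way.

Let $N$ be the exterior of a knot, a slice disk or a knot concordance. Let $A(N)$ be the first homology of its infinite cyclic cover, a module over $\zz[t^{\pm1}]$. We use \emph{characters} on $N$ of the following \emph{types}.
\begin{itemize}
\item Type $k$, where $k$ is $\qq$ or $\ff_p$: group homomorphisms $A(N)\to k$.
\item Type $(m,p)$, where $m$ is a prime power and $p$ is prime: group homomorphisms $A(N)/(t^m-1)A(N)\to\zz[1/p]/\zz$. These are the characters of $p$-power order on the $m$-fold branched cover.
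\end{itemize}

\begin{maindefn}\label{def:opaque}
A concordance from a knot $K$ to itself is opaque for a given type if each character on one end which extends over the exterior has an extension vanishing on the other end. The knot $K$ is opaque if for every type it has an opaque self-concordance.
\end{maindefn}

For example, if $K$ is concordant to a knot $J$ with Alexander polynomial one, then a self-concordance passing through $J$ is opaque for all types. Our main result is the following.

\begin{maintheorem}\label{thm:main}
The classes of opaque knots form a subgroup $\calk$ of $\calc$, and
$$\lc/\calk\cong\zz^\infty\oplus(\zz/2)^\infty.$$
The subgroup $\calk'=\{x\in\calc\mid 2x\in\calk\}$ is a direct summand, with
$$\lc\cong\calk'\oplus\zz^\infty\oplus(\zz/2)^\infty.$$
Both statements also hold for $\tlc$.
\end{maintheorem}

It is not known whether $\calc$, or equivalently $\lc$, has torsion of order greater than two or nonzero divisible elements. Theorem \ref{thm:main} immediately restricts where these could lie.

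\begin{maincor}\label{cor:main}
Let $x$ be an element of $\lc$ or $\tlc$. If $x$ has odd order, or is divisible by every positive integer, then $x\in\calk$. If $2x\notin\calk$ then some homomorphism to $\zz$ is nonzero on $x$.
\end{maincor}

The next result shows that $\calk$ is much smaller than the group of algebraically slice knots. It also exhibits a summand on which algebraic concordance vanishes.

\begin{maintheorem}\label{thm:small}
An opaque knot is algebraically slice, and for each type $(m,p)$ its Casson--Gordon signatures vanish on a $t$-invariant metaboliser.

For primes $p\ge5$, the algebraically slice twist knots $K_p$ with double branched cover $L(p^2,2)$ form a basis of a $\zz^\infty$ direct summand of $\lc$, and of $\tlc$, which meets $\calk$ trivially.
\end{maintheorem}

The same results hold for locally flat surfaces; see Section \ref{sec:top}. We do not determine $\calk$ itself, and so we do not obtain the isomorphism type of $\lc$. In the locally flat category we know of no opaque knot which is not slice.

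\medskip
\noindent{\bf Related work.}
The closest result is that of Sato and Yasuhara \cite{SY}, whose minimal representatives and prime elements are the model for our reduced pairs and atoms. Bonahon \cite{Bo} showed that the cobordism group of surface automorphisms is $\zz^\infty\oplus(\zz/2)^\infty$. Miyazaki \cite{My} and Agol--Ren \cite{AR} have cancellation and uniqueness results for fibred knots under ribbon hypotheses. Jiang \cite{Ji} used twist knots to find a $\zz^\infty$ subgroup of algebraically slice knots. The twist in Lemma \ref{lem:twist} is the one in Zeeman's twist spinning \cite{Ze}. The use of the bordism class of a character to force a Casson--Gordon invariant to be nonzero is due to Livingston and Naik \cite{LN}. Section \ref{sec:heis} uses a familiar argument for covers of $p$-power degree, as in \cite{CG2,Le2}.

\section{Homomorphisms using slice disks}\label{sec:disks}

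In this section we construct the homomorphisms needed for Theorem \ref{thm:main}. Fix a type, and let $M(K)$ be the group of characters of that type on the exterior of $K$. A \emph{submodule} is a subgroup invariant under $t^{\pm1}$; for type $\qq$ it must also be a subspace. We work with long knots, which fixes base points. The following facts are standard \cite{Mi,CG2}.
\begin{itemize}
\item $M(K)$ has finite length. The map $1-t$ is bijective on it, and hence on each subquotient.
\item $M(K)$ has a nonsingular $t$-invariant pairing. For type $k$ this is Milnor's skew-symmetric pairing, the cup product evaluated on a lifted Seifert surface. For type $(m,p)$ it is the linking form.
\item $M(K\#J)$ is the orthogonal sum of $M(K)$ and $M(J)$, and $M(-K)$ is $M(K)$ with the pairing negated.
\item If $D$ is a slice disk for $K$, the characters which extend over its exterior form a \emph{Lagrangian}, that is a submodule $\Lambda_D$ with $\Lambda_D=\Lambda_D^\perp$.
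\end{itemize}
Taking orthogonal complements, one sees that for a Lagrangian $\Lambda$ in an orthogonal sum $M\oplus M'$,
\begin{equation}\label{eq:proj}
\text{the projection of $\Lambda$ to $M$ is }(\Lambda\cap M)^\perp\subset M.
\end{equation}

\begin{lemma}\label{lem:ops}
The diagonal in $M(-K\#K)$ is of the form $\Lambda_D$. Submodules of this form are closed under the following operations:
\begin{enumerate}
\item direct sum, and passing from $K$ to $-K$;
\item applying $t^{\pm1}$ to one summand of a connected sum, and reordering summands;
\item contraction, which takes $\Lambda\subset M(K\#-\!J\#J)$ to
$$\{a\in M(K)\mid (a,b,b)\in\Lambda\text{ for some }b\}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The exterior of the standard disk for $-K\#K$ is the product of the exterior of $K$ with an interval, and this gives the diagonal. For (1), take boundary connected sums and mirror images.

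For (2), rotate a long knot once about its axis. This isotopy acts on the knot group as conjugation by a meridian, and so on characters as $t$ or $t^{-1}$, according to the direction. Perform it on one summand in a collar of $S^3$. The usual isotopy exchanging two summands exchanges their modules up to powers of $t$, which we can now remove.

For (3), glue to the disk the connected sum of $K\times[0,1]$ with the standard concordance from $-J\#J$ to the unknot. The characters on this concordance restrict to $(a,b,b)$ at one end and to $a$ at the other. Now apply the Mayer--Vietoris sequence.
\end{proof}

The next notion plays the role of deleting components from a surface. Call a submodule $P\subset M(K)$ \emph{admissible} if $P=\Lambda_D\cap M(K)$ for some knot $J$ and some slice disk $D$ for $K\#J$. Then $P\subset P^\perp$.

A \emph{pair} is $X=(K,P)$ with $P$ admissible. Its module $V_X=P^\perp/P$ inherits a nonsingular pairing. A submodule of $V_X$ is \emph{admissible for $X$} if its preimage in $P^\perp$ is admissible. We put $-X=(-K,P)$ and $X\#X'=(K\#K',P\oplus P')$.

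\begin{lemma}\label{lem:adm}
Zero is admissible. Admissible submodules, for knots or pairs, are closed under the operations of Lemma \ref{lem:ops} and under restriction, which takes $Q\subset V_X\oplus V_{X'}$ to $Q\cap V_X$. If $Q$ is admissible for $X$ then
$$I_Q=\{(a,a')\mid a,a'\in Q^\perp,\ a-a'\in Q\}$$
is admissible for $-X\#X$. For admissible $Q\subset M(K)$, we have $I_Q=\Lambda_D$ for some slice disk $D$ for $-K\#K$.
\end{lemma}
\begin{proof}
We begin with knots. Zero is a restriction of the diagonal. The operations of Lemma \ref{lem:ops} commute with setting the coordinates of auxiliary summands to zero, which gives the closure properties.

Let $Q=\Lambda\cap M(K)$, where $\Lambda\subset M(K\#J)$ comes from a disk. Take the sum of $\Lambda$ and its mirror image, and contract $J$ with $-J$. This gives a disk for $-K\#K$ with Lagrangian
$$\{(a,a')\mid (a,b),(a',b)\in\Lambda\text{ for some }b\},$$
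which is $I_Q$ by \eqref{eq:proj}. The statements for pairs follow by applying those for knots to preimages.
\end{proof}

We record three consequences. First, an admissible submodule for $-X\#X'$ is a relation from $V_X$ to $V_{X'}$, and inverses and composites of admissible relations are admissible. Second, if $Q$ and $Q'$ are admissible for $X$, then composing $Q'$ with $I_Q$ shows that
\begin{equation}\label{eq:sum}
(Q'\cap Q^\perp)+Q\ \text{ is admissible.}
\end{equation}
In particular a sum of mutually orthogonal admissible submodules is admissible. Third, self-concordances of $K$ correspond to slice disks for $-K\#K$ with the same exterior. Using \eqref{eq:proj}, and the fact that $I_P=P\oplus P$ when $P$ is Lagrangian, we find that \emph{$K$ has an opaque self-concordance if and only if $M(K)$ has an admissible Lagrangian.}

For a submodule $U\subset V_X$ write $\Delta_U=\{(u,u)\mid u\in U\}$. If $\Delta_U$ is admissible for $-X\#X$, then Lemma \ref{lem:adm} shows that
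\begin{equation}\label{eq:four}
I_{\Delta_U}=\{(a,b,a',b')\mid a-b,\ a'-b'\in U^\perp,\ \ a-a'=b-b'\in U\}
\end{equation}
is admissible for $X\#-\!X\#-\!X\#X$.

\begin{lemma}\label{lem:twist}
If $\Delta_U$ is admissible for $-X\#X$ then $U\cap U^\perp$ is admissible for $X$.
\end{lemma}
\begin{proof}
In \eqref{eq:four} restrict to $a'=0$, apply $t$ to the second summand, and contract it with the fourth. This imposes $b'=tb$. The result is the set of $a$ for which there exists $b$ with
$$a-b\in U^\perp,\qquad tb\in U^\perp,\qquad a=(1-t)b\in U.$$
Since $t$ and $1-t$ are bijective on $U^\perp$, this set is $U\cap U^\perp$.
\end{proof}

A pair is \emph{reduced} if its only admissible submodule is zero. Every knot gives a reduced pair, by choosing $P$ maximal. A \emph{piece} of a reduced pair $X$ is a submodule $U\subset V_X$ such that $\Delta_U$ is admissible for $-X\#X$. The same submodule is then a piece of $-X$, which we denote by $-U$. For an idempotent endomorphism $e$ of $V_X$ put
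$$T_e=\{(v,\,ev,\,v-ev)\mid v\in V_X\}\subset V_{-X\#X\#X}.$$

\begin{lemma}\label{lem:pieces}
Let $X$ and $X'$ be reduced.
\begin{enumerate}
\item Each admissible submodule for $-X\#X'$ is the graph of an isomorphism from a piece of $X$ to a piece of $X'$. We call this isomorphism a matching. Inverses and composites of matchings are matchings, as are their restrictions to pieces.
\item Intersections of pieces are pieces. If $U$ is a piece then $V_X=U\oplus U^\perp$, the submodule $U^\perp$ is a piece, and $T_e$ is admissible, where $e$ is the orthogonal projection onto $U$.
\item If $U_1$ and $U_2$ are orthogonal pieces of $X$ and there is a matching from $-U_1$ onto $U_2$, then both are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
An admissible submodule for $-X\#X'$ meets $V_X$ and $V_{X'}$ in admissible submodules, hence trivially. It is therefore the graph of an isomorphism $\phi:U\to U'$ of submodules. Composing it with its inverse in either order gives $\Delta_U$ and $\Delta_{U'}$. Restriction to a piece is composition with the diagonal of that piece. This proves (1).

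The composite of $\Delta_{U_1}$ and $\Delta_{U_2}$ is $\Delta_{U_1\cap U_2}$. If $U$ is a piece then $U\cap U^\perp=0$ by Lemma \ref{lem:twist}, so $V_X=U\oplus U^\perp$. Restricting \eqref{eq:four} to $b'=0$ gives the mirror image of $T_e$, and restricting further to $b=0$ gives $\Delta_{U^\perp}$. This proves (2).

For (3), let $\phi$ be the matching and $e$ the projection onto $U_1$. The graph of $\phi$ is admissible for $X\#X$. Contract it with the last two coordinates of the mirror image of $T_e$. We find that $\{u+\phi u\mid u\in U_1\}$ is admissible for $X$, and so is zero. As $U_1\cap U_2=0$, this forces $U_1=0$.
\end{proof}

We can now see how a slice disk pairs off pieces.

\begin{lemma}\label{lem:three}
Let $X_i=(J_i,P_i)$, $i=1,2,3$, be reduced pairs with $J_1\#J_2\#J_3$ slice. Then there are orthogonal decompositions into pieces
$$V_{X_i}=U_{ij}\oplus U_{il},\qquad\{i,j,l\}=\{1,2,3\},$$
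and matchings from $-U_{ij}$ onto $U_{ji}$.
\end{lemma}
\begin{proof}
Let $D$ be a slice disk and $P=P_1\oplus P_2\oplus P_3$. The submodule $(\Lambda_D\cap P^\perp)+P$ is admissible by \eqref{eq:sum}, and it equals its orthogonal complement $(\Lambda_D+P)\cap P^\perp$. It gives an admissible Lagrangian $\Lambda$ for $X_1\#X_2\#X_3$. The restriction $\Lambda_{ij}$ of $\Lambda$ to $V_{X_i}\oplus V_{X_j}$ is the graph of a matching from a piece $-U_{ij}$ onto a piece $U_{ji}$.

Since $\Lambda_{12}$ is orthogonal to $\Lambda_{13}$, we have $U_{13}\subset U_{12}^\perp$. Conversely, if $w\in U_{12}^\perp$ then $(w,0)$ is orthogonal to $\Lambda_{12}$. By \eqref{eq:proj} some $(w,0,z)$ lies in $\Lambda$, and so $w\in U_{13}$. Thus $V_{X_1}=U_{12}\oplus U_{13}$, and likewise for the other indices.
\end{proof}

To count pieces we need to know that different decompositions are compatible. We call the types $\ff_2$ and $(m,2)$ \emph{even}. The following proposition is proved in Sections \ref{sec:branched} and \ref{sec:heis}.

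\begin{proposition}\label{prop:commute}
Suppose the type is not even. Let $X$ be a pair, not necessarily reduced, and let $e,e'$ be idempotent endomorphisms of the module $V_X$ such that $T_e$ and $T_{e'}$ are admissible. Then $ee'=e'e$.
\end{proposition}

An \emph{atom} is a minimal nonzero piece of a reduced pair. By Lemma \ref{lem:pieces}, each piece is an orthogonal sum of atoms, and matchings carry atoms to atoms. Two atoms, possibly of different pairs, are \emph{equivalent} if a matching takes one onto the other. An atom $U$ is \emph{self-dual} if it is equivalent to $-U$.

\begin{lemma}\label{lem:atoms}
An atom of $X$ which is not self-dual is orthogonal to all other atoms of $X$.
\end{lemma}
\begin{proof}
Let $U\ne U'$ be atoms which are not orthogonal, and let $e$ be the projection onto $U$. By minimality the pieces $U'\cap U$ and $U'\cap U^\perp$ are zero. If the type is not even, Proposition \ref{prop:commute} shows that $U'$ is the sum of these two pieces, a contradiction.

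Suppose then that the type is even. We show that $U$ is self-dual. Composing $\Delta_{U'}$ with $T_e$ on each side, we see that
$$\{(ev,\,v-ev,\,ev,\,v-ev)\mid v\in U'\}$$
is admissible for $-X\#-\!X\#X\#X$. Take two copies, and contract the second coordinate of each with the fourth coordinate of the other. Since $1-e$ is injective on $U'$, the result is $\{(u,u,u,u)\mid u\in eU'\}$. After reordering this is $\Delta_R$, where
$$R=\{(u,u)\mid u\in eU'\}\subset V_{X\#X}.$$
By Lemma \ref{lem:twist}, $R\cap R^\perp$ is admissible for $X\#X$. It contains $(u,u)$ whenever $u\in eU'$ and $2u=0$. As $eU'$ is a nontrivial $2$-group, $R\cap R^\perp$ is the graph of a nonzero matching between pieces contained in $-U$ and $U$. By minimality it takes $-U$ onto $U$.
\end{proof}

\begin{theorem}\label{thm:type}
For a fixed type, having an opaque self-concordance depends only on the concordance class of a knot, and such classes form a subgroup $\calk_M$ of $\calc$.

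Let $c$ be an equivalence class of atoms which are not self-dual. For a reduced pair $X=(K,P)$ put
$$\Theta_c(K)=\#\{\text{atoms of $X$ in $c$}\}-\#\{\text{atoms of $X$ in $-c$}\}.$$
Then $\Theta_c$ is a well-defined homomorphism $\calc\to\zz$, and
$$\bigcap_c\ker\Theta_c=\{x\in\calc\mid 2x\in\calk_M\}.$$
\end{theorem}
\begin{proof}
Let $X$ and $X'$ be reduced pairs for concordant knots. Lemma \ref{lem:three}, applied to $-X$, $X'$ and the unknot, gives a matching from $V_X$ onto $V_{X'}$. Hence a knot has an admissible Lagrangian exactly when $V_X=0$ for one, or every, reduced pair in its concordance class. Admissible Lagrangians are preserved by sums and mirror images, so $\calk_M$ is a subgroup.

By Lemma \ref{lem:atoms}, an atom which is not self-dual occurs in every decomposition of $V_X$ into orthogonal atoms. So $\Theta_c$ is finite, and by the previous paragraph it is a concordance invariant. In the situation of Lemma \ref{lem:three}, each such atom of $X_i$ lies in exactly one of $U_{ij}$ and $U_{il}$. The contributions of $U_{ij}$ and $U_{ji}$ cancel, so $\sum_i\Theta_c(J_i)=0$. Since $\Theta_c(-K)=-\Theta_c(K)$, the map $\Theta_c$ is a homomorphism. It vanishes on $\calk_M$, and hence on every $x$ with $2x\in\calk_M$.

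Conversely suppose that every $\Theta_c(K)$ vanishes. By Lemmas \ref{lem:atoms} and \ref{lem:pieces}(3), $X$ cannot have atoms in both $c$ and $-c$. Hence all its atoms are self-dual. Write $V_X$ as an orthogonal sum of atoms $U_i$, and choose matchings from $-U_i$ onto $U_i$. Their graphs are mutually orthogonal, and by \eqref{eq:sum} their sum is an admissible Lagrangian for $X\#X$. Thus $2[K]\in\calk_M$.
\end{proof}

\section{Using annuli and M\"obius bands}\label{sec:links}

In this section we prove Theorem \ref{thm:main}. The next lemma is due to Sato and Yasuhara \cite{SY}. We include a version of their proof because we will also need it for locally flat surfaces.

\begin{lemma}\label{lem:SY}
Each of $\lc/\calc$ and $\tlc/\calc$ is a direct sum of copies of $\zz$ and $\zz/2$.
\end{lemma}
\begin{proof}
For $x$ in either quotient, let $|x|$ be the least number of unmarked components of a representative. This is subadditive, satisfies $|-x|=|x|$, and vanishes only at zero. Call $x\ne0$ prime if it is not a sum $y+z$ with $y,z\ne0$ and $|x|=|y|+|z|$. The primes generate and are closed under negation. It is enough to show that the terms of any relation $x_1+\dots+x_n=0$ among primes cancel in pairs.

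Represent $x_i$ by a link $L_i$ with $|x_i|$ unmarked components. After tying a knot in the marked component of $L_1$, we may assume that $L_1\#\cdots\#L_n$ bounds a surface as in Definition \ref{def:chi}. No annulus or M\"obius band has all of its boundary in one $L_i$, since deleting it would give a smaller representative of $x_i$.

For $j\ne i$, let $L_{ji}\subset L_j$ consist of the marked component and the components joined to $L_i$ by annuli. Deleting all annuli which miss $L_i$ gives
$$x_i=-\sum_{j\ne i}[L_{ji}].$$
The links on the right have $|x_i|$ unmarked components in total, so each is a minimal representative. As $x_i$ is prime, exactly one of them has unmarked components. The same holds with the corresponding $j$ in place of $i$. Hence $L_{ji}=L_j$ and $x_i=-x_j$, and this pairs off the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By definition $\calk$ is the intersection of the subgroups $\calk_M$ over all types. By Theorem \ref{thm:type}, $\calk'$ is the common kernel of countably many homomorphisms $\calc\to\zz$. Every countable subgroup of a countable product of copies of $\zz$ is free \cite{Sp}. Hence $\calc=\calk'\oplus F$ with $F$ free, and
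$$\calc/\calk\cong(\calk'/\calk)\oplus F,$$
where $\calk'/\calk$ is a vector space over $\zz/2$.

An opaque knot has a $t$-invariant Lagrangian for its rational Milnor pairing, so it is algebraically slice \cite{Mi,Le1}. The algebraic concordance group has infinite rank \cite{Le1}, and therefore so does $F$.

Taking the marked component splits the inclusions of $\calc$ in $\lc$ and $\tlc$ \cite{DO}. By Lemma \ref{lem:SY} it remains to check that each complement has infinitely many elements of order two. For $\lc$ this is part of \cite[Theorem 1]{DO}. For $\tlc$, take split unions of a marked unknot with a negative amphichiral knot. Two such links are $\chi$-concordant only if their unmarked components are concordant, and negative amphichiral knots represent infinitely many concordance classes \cite{FM}.
\end{proof}

\section{Using locally flat surfaces}\label{sec:top}

Allowing locally flat surfaces in Definitions \ref{def:chi} and \ref{def:opaque} gives groups $\lc_\Top$ and $\tlc_\Top$, and a set $\calk_\Top\subset\calc_\Top$ of opaque classes.

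\begin{theorem}\label{thm:top}
Theorems \ref{thm:main} and \ref{thm:small} and Corollary \ref{cor:main} hold in the locally flat category. In particular
$$\lc_\Top/\calk_\Top\cong\tlc_\Top/\calk_\Top\cong\zz^\infty\oplus(\zz/2)^\infty.$$
\end{theorem}
\begin{proof}
Locally flat surfaces have normal bundles \cite{FQ}. So the constructions of Lemma \ref{lem:ops} are available, and a disk exterior is a compact four-manifold bounded by zero surgery on the knot. Our arguments with these manifolds, including those in the next two sections, use only covering spaces, duality and signatures, and the Casson--Gordon theorem holds for locally flat disks. In the last paragraph of Section \ref{sec:links} we use the topological version of \cite[Theorem 1]{DO}, proved in the same paper. The negative amphichiral knots of \cite{FM} are distinguished by their Alexander polynomials, so they remain distinct.
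\end{proof}

\section{Cyclic branched covers of the four-ball}\label{sec:branched}

In this section we prove Proposition \ref{prop:commute} for types $(m,p)$, and also Theorem \ref{thm:small}. The following lemma is used here and in the next section.

\begin{lemma}\label{lem:fourier}
Let $V$ be a finite abelian group of odd order with a nonsingular symmetric pairing $b$ taking values in $\qq/\zz$. Let $\sigma:V\to\qq$ satisfy $\sigma(v)\equiv b(v,v)\pmod\zz$. Suppose that $e,e'$ are idempotent endomorphisms of $V$ with
$$\sigma(v)=\sigma(ev)+\sigma(v-ev)=\sigma(e'v)+\sigma(v-e'v)$$
for all $v$. Then $ee'=e'e$.
\end{lemma}
\begin{proof}
Write $\sigma$ as a linear combination of homomorphisms $V\to\cc^\times$, and let $\Omega$ be the set of those with nonzero coefficient. If $y$ is in the kernel of every member of $\Omega$, then $\sigma(v+y)=\sigma(v)$ for all $v$. This gives $2b(v,y)+b(y,y)=0$ for all $v$, and so $y=0$. Hence $\Omega$ generates the dual group of $V$.

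Each member of $\Omega$ occurs in the expansion of $\sigma\circ e$ or of $\sigma\circ(1-e)$. It is therefore either fixed or sent to the trivial homomorphism by the dual of $e$. The same holds for $e'$. The duals of $e$ and $e'$ thus commute on a generating set.
\end{proof}

For a character $\chi$ of type $(m,p)$, let $\sigma(K,\chi)\in\qq$ be the Casson--Gordon signature, written $\sigma_1\tau(K,\chi)$ in \cite{CG2}. It is zero for the trivial character, additive under connected sum \cite{Gi,Li}, and zero for $\chi\in\Lambda_D$ \cite[Theorem 2 and its proof]{CG2}. It follows that
\begin{equation}\label{eq:CG}
\sum_i\sigma(J_i,\chi_i)=0
\end{equation}
whenever $(\chi_1,\dots,\chi_n)$ lies in an admissible submodule of $M(J_1\#\cdots\#J_n)$.

We also need the congruence
\begin{equation}\label{eq:cong}
\sigma(K,\chi)\equiv\pm2\,\mathrm{lk}(\chi,\chi)\pmod\zz,
\end{equation}
where the sign is independent of $\chi$; compare \cite{LN}. To see this, let $d$ be the exponent of $M(K)$. The invariant is defined from the $m$-fold cyclic cover of zero surgery on $K$, regarded as a manifold over $\zz/d\times\zz$. One bounds $r$ copies of it, takes the difference of twisted and ordinary signatures, and divides by $r$. This makes sense for any closed oriented three-manifold over $\zz/d\times\zz$, and a bordism changes the value by an integer. So modulo $\zz$ we obtain a homomorphism on $\Omega_3(\zz/d\times\zz)\cong\zz/d$. The self-linking of the character is another such homomorphism. On the generator $L(d,1)$ the first takes the value $\pm2/d$, by \cite[Lemma 3.1]{CG1}, and the second takes the value $\pm1/d$. This gives \eqref{eq:cong}.

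\begin{proof}[Proof of Proposition \ref{prop:commute} for type $(m,p)$]
Let $X=(K,P)$. Applying \eqref{eq:CG} to $I_P$ shows that $\sigma(-K,a)=-\sigma(K,a')$ whenever $a,a'\in P^\perp$ and $a-a'\in P$. Hence $\sigma(K,\cdot)$ and $-\sigma(-K,\cdot)$ descend to the same function $\sigma$ on $V_X$. Applying \eqref{eq:CG} to the preimages of $T_e$ and $T_{e'}$ gives the identities required in Lemma \ref{lem:fourier}. Since $p$ is odd, twice the linking form is nonsingular on $V_X$. By \eqref{eq:cong} the lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We saw in Section \ref{sec:links} that opaque knots are algebraically slice. By \eqref{eq:CG}, the Casson--Gordon signature vanishes on an admissible Lagrangian.

Now use type $(2,p)$, for which $M=M(K_p)$ is cyclic of order $p^2$. By the computation for twist knots in \cite{CG1,CG2}, together with \cite[Theorem 3]{CG2}, the signatures of characters of order $p$ lie, up to one overall sign, within $1$ of the numbers
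$$4r^2-2pr+1,\qquad 0<r<p/2.$$
For $p\ge5$ these numbers are at most $-3$. So $\sigma(K_p,\cdot)$ is nonzero and of constant sign on $pM\setminus\{0\}$.

By \eqref{eq:CG}, $pM$ is not admissible. Thus $(K_p,0)$ is reduced, and $M$ is its only atom. A matching $\phi$ from $-M$ onto $M$ would give $\sigma(K_p,\chi)+\sigma(K_p,\phi\chi)=0$ for all $\chi$, which fails for $\chi$ of order $p$. So the class $c_p$ of this atom is not self-dual. We have $\Theta_{c_p}(K_p)=1$, while $\Theta_{c_p}$ vanishes on any knot with determinant prime to $p$. Together these maps give a homomorphism $\calc\to\bigoplus_p\zz$ which vanishes on $\calk$ and takes the $K_p$ to the standard basis. Composing it with the projection from $\lc$ or $\tlc$ to $\calc$ completes the proof.
\end{proof}

\section{Heisenberg covers of disk exteriors}\label{sec:heis}

It remains to prove Proposition \ref{prop:commute} for fields. We need a signature which reduces modulo $\zz$ to the Milnor pairing, and we obtain one from a finite Heisenberg group.

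Fix the type $\ff_p$ with $p$ odd, and a power $q$ of $p$. Let $B$ be a finite-dimensional $\ff_p$-vector space with a nonsingular alternating form $\omega$, and an isometry $s$ such that $s-1$ is invertible. For a knot or disk exterior $N$, let $M^B(N)$ be the group of homomorphisms $\xi:A(N)\to B$ with $\xi t^q=s\xi$. For a knot we may write this as
$$M^B(K)=(M(K)\otimes B)^s,$$
where $s$ acts on characters by composition with $t^{-q}$. The product of the Milnor pairing and $\omega$ is a symmetric pairing $\langle\ ,\ \rangle$ on $M^B(K)$.

\begin{proposition}\label{prop:heis}
There is an integer $\nu$ prime to $p$, and for each knot $K$ a function $\sigma^B(K,\cdot):M^B(K)\to\qq$, with the following properties.
\begin{enumerate}
\item $\sigma^B(K,0)=0$ and $\sigma^B(K,\xi)\equiv\nu\langle\xi,\xi\rangle/p\pmod\zz$.
\item If $W$ is the exterior of a slice disk for $J_1\#\cdots\#J_n$, and $(\xi_1,\dots,\xi_n)$ is the restriction of an element of $M^B(W)$, then $\sum_i\sigma^B(J_i,\xi_i)=0$.
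\end{enumerate}
\end{proposition}
\begin{proof}
Let $H=B\times\ff_p$, with product
$$(b,z)(b',z')=\bigl(b+b',\ z+z'+\tfrac12\omega(b,b')\bigr).$$
Let $G=H\rtimes\zz$, where the generator, also called $s$, acts by $(b,z)\mapsto(sb,z)$. The subgroup $Z=0\times\ff_p$ is central, and $G/Z=B\rtimes\zz$.

\smallskip
\emph{Representations.}
Let $N$ be a knot or disk exterior, with infinite cyclic cover $\widetilde N$ and $q$-fold cyclic cover $N_q$. Let $\mu\in\pi_1(N_q)$ be the $q$th power of the meridian. An element $\xi\in M^B(N)$ determines a homomorphism $\pi_1(N_q)\to B\rtimes\zz$ taking $\mu$ to $s$. The map $t^q-1=(t-1)^q$ is invertible on the reduced $\ff_p$-homology of $\widetilde N$, so $N_q$ is an $\ff_p$-homology circle. The homomorphism therefore has a unique lift to $G$ taking $\mu$ to $s$.

For a knot, the longitude is a product of commutators $\prod[a_i,b_i]$ on a lifted Seifert surface. Its image in $G$ is the central element
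$$\theta(\xi)=\sum_i\omega(\xi a_i,\xi b_i)=\tfrac12\langle\xi,\xi\rangle\in Z.$$

In the situation of (2), the boundary $Y$ of $W$ is the union of the exteriors of the $J_i$ and $S\times S^1$. Here $S$ is a sphere with $n$ holes, its boundary circles are the longitudes, and the $S^1$ factor is the meridian. By uniqueness, the representation of $\pi_1(W_q)$ restricts over each knot exterior to the one given by $\xi_i$. Over $S\times S^1$ it takes $\mu$ to $s$ and the $i$th longitude to $\theta(\xi_i)$.

\smallskip
\emph{Signatures.}
Let $N$ be any of these manifolds, and let $\widehat N$ be the associated $G$-cover of $N_q$, which may be disconnected. It is an $H$-cover of $\widetilde N$, and $H_*(\widetilde N;\ff_p)$ is finite-dimensional. Since $H$ is a $p$-group, $\ff_p[H]$ has a filtration with trivial quotients. So $H_*(\widehat N;\ff_p)$ is also finite-dimensional.

Now $\widehat N$ is an infinite cyclic cover of the compact manifold $\widehat N/\langle s\rangle$. Its chain complex over $\zz[s^{\pm1}]$ is acyclic over $\ff_p(s)$. Ranks of matrices cannot increase on reduction modulo $p$, so it is acyclic over $\qq(s)$. Hence $H_*(\widehat N;\cc)$ is finite-dimensional. By Milnor's duality theorem \cite{Mi}, $(\widehat N,\partial\widehat N)$ satisfies Poincar\'e--Lefschetz duality over $\cc$ in dimension $\dim N-1$.

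For $\dim N=3$, the pairing $\sqrt{-1}\,(x\cup\bar y)$ is a hermitian form on $H^1(\widehat N,\partial\widehat N;\cc)$, invariant under $s$ and $Z$. For a unit complex number $\lambda$, consider the generalised $\lambda$-eigenspace of $s$ inside the $e^{2\pi i/p}$-eigenspace of the generator of $Z$. This is orthogonal to the other joint generalised eigenspaces. Let $j_\lambda(N)\in\zz$ be its signature. For a knot exterior we write $j_\lambda(K,\xi)$.

By duality, the image of $H^1(\widehat W;\cc)$ in $H^1(\widehat Y;\cc)$ is its own orthogonal complement. It is invariant under $s$ and $Z$, so $j_\lambda(Y)=0$.

Novikov's argument shows that $j_\lambda$ is additive. Indeed, let $Y_1=S\times S^1$, let $Y_2$ be the union of the knot exteriors, and let $R_i$ be the image of $H^1(\widehat Y_i,\partial\widehat Y_i;\cc)$ in $H^1(\widehat Y;\cc)$. By duality $R_1^\perp$ is the kernel of restriction to $\widehat Y_1$, which is $R_2$. So $R_1+R_2$ is the orthogonal complement of the isotropic subspace $R_1\cap R_2$, and the total signature is the sum of those of $R_1$ and $R_2$. All these subspaces are invariant under $s$ and $Z$. Thus
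\begin{equation}\label{eq:nov}
j_\lambda(S\times S^1)+\sum_i j_\lambda(J_i,\xi_i)=0.
\end{equation}

\smallskip
\emph{The planar piece.}
Let $S'$ be the $Z$-cover of $S$ given by the $\theta(\xi_i)$. The $G$-cover over $S\times S^1$ consists of copies of $S'\times\mathbb R$, indexed by the cosets of $Z\times\langle s\rangle$ in $G$. These cosets have representatives $(b,0)$ for $b\in B$, and $s\,(b,0)=(sb,0)\,s$. The hermitian space is therefore
$$\cc[B]\otimes H^1(S',\partial S';\cc).$$
The first factor is positive definite and $s$ permutes its basis, while $Z$ acts on the second factor.

Put $\psi(0)=0$ and $\psi(a)=1-2a/p$ for $0<a<p$, and regard $\psi$ as a function on $\ff_p$. Filling in the holes turns $S'$ into a cyclic branched cover of the sphere. Suppose its nonzero monodromies are $a_1,\dots,a_r\in\{1,\dots,p-1\}$, with $r>0$. Then the two indices of inertia of the $e^{2\pi i/p}$-eigenspace are $\sum a_i/p-1$ and $\sum(1-a_i/p)-1$ \cite[Corollary 2.21]{DM}. If $r=0$ the form vanishes. In both cases
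$$j_\lambda(S\times S^1)=\varepsilon\,n_\lambda\sum_i\psi(\theta(\xi_i)),$$
where $n_\lambda$ is the multiplicity of $\lambda$ as an eigenvalue of $s$ on $\cc[B]$, and $\varepsilon=\pm1$ depends only on orientation conventions.

Since $s$ fixes only $0\in B$, its trace on $\cc[B]$ is $\sum_\lambda n_\lambda\lambda=1$. As $1/p$ is not an algebraic integer, some $n_\lambda$ is prime to $p$. Fix such a $\lambda$ and define
$$\sigma^B(K,\xi)=j_\lambda(K,\xi)-j_\lambda(K,0)+\varepsilon\,n_\lambda\,\psi(\theta(\xi)).$$
Then (1) holds with $\nu=-\varepsilon n_\lambda$. Property (2) is the difference between \eqref{eq:nov} for $(\xi_i)$ and \eqref{eq:nov} for zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:commute} for fields]
Let $X=(K,P)$. Choose a disk $D_0$ with $\Lambda_{D_0}=I_P$, and disks $D_1,D_2$ showing that the preimages of $T_e,T_{e'}$ are admissible.

Suppose first that the type is $\ff_p$. Choose a power $q$ of $p$ such that $t^q$ has order prime to $p$ on the characters of these three disks and of their boundaries. Take $B=V_X$, with its pairing and the action of $s$ on characters described above. Note that $s-1$ is invertible. The functor $(\,\cdot\otimes B)^s$ is exact on all the modules involved, since $s$ has order prime to $p$. In particular each element of $(\Lambda_{D_i}\otimes B)^s$ extends over the exterior of $D_i$, so that Proposition \ref{prop:heis}(2) applies to it. Auxiliary summands carrying the zero character contribute nothing.

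We now argue as in Section \ref{sec:branched}. Using $D_0$, the functions $\sigma^B(K,\cdot)$ and $-\sigma^B(-K,\cdot)$ descend from $(P^\perp\otimes B)^s$ to the same function $\sigma$ on $V=(V_X\otimes B)^s$. Using $D_1$ and $D_2$, this function satisfies the identities of Lemma \ref{lem:fourier} for $e\otimes1$ and $e'\otimes1$. The pairing on $V$ is nonsingular, because the invariants of an isometry of order prime to $p$ form an orthogonal summand. By Proposition \ref{prop:heis}(1) the lemma applies, and $(ee'-e'e)\otimes1$ vanishes on $V$. Under the isomorphism $V_X\otimes B\cong\mathrm{End}_{\ff_p}(V_X)$ given by the pairing, $V$ contains the identity. Hence $ee'=e'e$.

Finally suppose that the type is $\qq$. The Alexander modules of the three disks, and of the summands of their boundaries, are finitely generated torsion modules over $\zz[t^{\pm1}]$. After inverting a suitable integer $h$ they become free of finite rank over $\zz[1/h]$. For $p\nmid h$, restriction of characters is then given by the same matrices over $\ff_p$ as over $\qq$.

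The spaces $P$ and $P^\perp$ are the restriction and the projection of $\Lambda_{D_0}$ to $M(K)$. The preimages of $T_e$ and $T_{e'}$ are restrictions of $\Lambda_{D_1}$ and $\Lambda_{D_2}$. All of these are obtained from finitely many matrices by taking images, intersections and projections, and these operations commute with reduction modulo all but finitely many primes. For large $p$ we thus obtain a pair of type $\ff_p$ whose module is the reduction of $V_X$, and for which the reductions of $T_e$ and $T_{e'}$ are admissible. By the previous case the matrix of $ee'-e'e$ vanishes modulo all large primes, and so it is zero.
\end{proof}

\section{Open questions}

The following questions are left open.
\begin{itemize}
\item Is every opaque knot concordant to a knot with Alexander polynomial one? By Theorem \ref{thm:top} and Freedman's theorem \cite{FQ}, a positive answer in the locally flat category would give $\lc_\Top\cong\zz^\infty\oplus(\zz/2)^\infty$.
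\item Does $\calk$ lie in every term of the Cochran--Orr--Teichner filtration?
\item Is every element of order two in $\lc/\calk$ represented by a negative amphichiral link? This is a version of a question in \cite{DO}. A positive answer would make $\calk$ itself a direct summand of $\lc$.
\end{itemize}

\end{document}
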